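# Curve crossing in linear potential grids: a uniform quasidegeneracy approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasidegeneracy approximation of Yurovsky and Ben-Reuven gives the transition amplitudes between two crossing sets of parallel potentials, provided that the sweep is too short to resolve the potentials within a set. This restriction is removed here. Amplitudes are obtained for any numbers of states, any coupling matrix and any truncation times, with a proven error of at most $8\tau\sqrt{\Delta V_1\Delta V_2}$. Here $\Delta V_{1,2}$ are the bandwidths of the sets and $\tau$ is the two-state transition time. For an infinite sweep at rate $\beta$ the error is $O(\varepsilon\ln(1/\varepsilon))$, where $\varepsilon=\Delta V_1\Delta V_2/\beta$. For separable couplings of any strength, the moduli of all amplitudes of the infinite sweep are given by elementary functions to within $\varepsilon$. Saturation is shown to persist at arbitrary bandwidths: a coupling of rank $n$ transfers at most $n(1+\varepsilon/2)$ states.

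## I. Introduction

A varying field or internuclear distance often drives one group of levels through another. This happens in atomic collisions, in chirped excitation of multiplets, and in electron transfer between quantum dots. The standard model is the linear grid, in which $n_1$ horizontal potentials are crossed by $n_2$ parallel slanted ones [1,2].

On the infinite time interval, the case $n_1=n_2=1$ is solved by the Landau-Zener (LZ) formula [3]. The case of a single state in one of the sets was solved by Demkov and Osherov (DO) [4]. For larger grids one knows the survival probabilities and the no-go rule that forbids counterintuitive transitions [5]. The other amplitudes are not known in closed form in general.

Yurovsky and Ben-Reuven [6], extending Ref. [7], studied a grid truncated to $-t'\le t\le t''$. They diagonalized the coupling by a singular value decomposition, also known as the Morris-Shore transformation [8]. They then neglected the interactions that the level splittings induce between the resulting channels. This quasidegeneracy approximation holds when

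$$(t'+t'')\,\Delta V_{1,2}\ll1 .\tag{1}$$

They also gave a first-order estimate that relaxes Eq. (1) at strong coupling. For a given nondegenerate grid, both conditions fail once the interval is long enough.

Later work has covered several limits. For exactly degenerate sets, the probabilities of transitions between the sets generally have no infinite-time limit [9]. Perturbative corrections to the Morris-Shore transformation were developed in Ref. [10]. Finite-time counterintuitive transitions were estimated for three states [11], and a strongly coupled $2\times2$ grid was treated in Ref. [12].

The closest work is that of Malla, Chernyak and Sinitsyn [13], which builds on Ref. [14]. They showed that the infinite-time probabilities are unchanged when one set is stretched and the other compressed. This allowed them to reduce four-state grids to a two-state equation with poles, which they treated semiclassically. The reduction in Sec. III below is theirs in substance. It is derived here in another way, with all phases and for any numbers of states. The matching of confluent hypergeometric systems is also familiar from the theory of Painlevé equations and Stokes matrices [15].

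The new results are amplitude formulas that hold for all truncation times, together with explicit error bounds that are independent of these times and of the numbers of states. The duration of the sweep in Eq. (1) is replaced by the duration of a two-state transition, and only the product of the bandwidths has to be small. Section II introduces a "dressing" transformation within each set. The amplitudes are given in Sec. III and the bounds are proved in Sec. IV. Section V presents closed forms, the saturation bound, and the limits of the theory.

## II. Decoupling and dressing transformations

Let $a(t)\in\mathbb C^{n_1}$ and $b(t)\in\mathbb C^{n_2}$ be the amplitudes of the two sets. With $\hbar=1$ and $\beta>0$, they obey

$$i\dot a=Ea+Gb,\qquad i\dot b=G^\dagger a+(F+\beta t)\,b .\tag{2}$$

The matrices $E$ and $F$ are diagonal, with entries $E_1\le\dots\le E_{n_1}$ and $F_1\le\dots\le F_{n_2}$. The complex matrix $G$ is arbitrary, except that states coupled to nothing are discarded. The origins of energy and time are chosen so that both sets are centered:

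$$\|E\|=u\equiv\Delta V_1/2,\qquad \|F\|=v\equiv\Delta V_2/2 .$$

All norms are operator norms. An error bound therefore applies to each amplitude and to every initial superposition. With $g=\|G\|$, the parameters of the theory are

$$\lambda=\frac{g^2}{\beta},\qquad \tau=\frac{2g+\sqrt\beta}{\beta},\qquad \varepsilon=\frac{\Delta V_1\Delta V_2}{\beta}.\tag{3}$$

Thus $\tau$ is of the order of the two-state transition time [16], and $\varepsilon$ is the area enclosed by the outermost potentials. From now on $\beta=1$.

The decoupled channels of Ref. [6] are defined by the singular value decomposition

$$G=\sum_{l=1}^{n}g_l\,\xi_l\eta_l^\dagger,\qquad \lambda_l=g_l^2,\qquad \Lambda_a=GG^\dagger,\qquad \Lambda_b=G^\dagger G,\tag{4}$$

where $n$ is the rank of $G$. The vectors $\xi_l$ and $\eta_l$ are completed to orthonormal bases by "dark" states, for which $\lambda_l=0$. When $E=F=0$, Eq. (2) splits into $n$ two-state crossings and free dark states.

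Far from the crossings, virtual transitions give the two sets the effective Hamiltonians $E-\Lambda_a/t$ and $F+\Lambda_b/t$ (compare Ref. [14]). The two terms in each do not commute, and neither can be neglected over a long interval. We therefore define the dressing matrices $\Phi_{a,b}(t)$ by

$$i\dot\Phi_a=E\Phi_a-\frac{[\Lambda_a,\Phi_a]}{t},\qquad i\dot\Phi_b=F\Phi_b+\frac{[\Lambda_b,\Phi_b]}{t},\qquad \Phi_{a,b}(0)=1 .\tag{5}$$

In the decoupled basis, the coefficients of the series $\Phi=\sum_r\Phi^{(r)}t^r$ satisfy

$$(\Phi_a^{(r)})_{ll'}=\frac{(E\Phi_a^{(r-1)})_{ll'}}{ir+\lambda_l-\lambda_{l'}},\qquad (\Phi_b^{(r)})_{ll'}=\frac{(F\Phi_b^{(r-1)})_{ll'}}{ir-\lambda_l+\lambda_{l'}} .\tag{6}$$

The denominators have modulus at least $r$, so both series converge for all $t$.

The matrix $W(s)=s^{i\Lambda_b}\Phi_b(st)s^{-i\Lambda_b}$ obeys $i\partial_sW=t\,s^{i\Lambda_b}Fs^{-i\Lambda_b}W$, with $W(0^+)=1$ and $W(1)=\Phi_b(t)$. Hence $\Phi_b(t)$ is unitary for real $t$. Differentiating this ordered exponential with respect to the parameter $t$ gives

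$$\|\dot\Phi_b\|\le v,\qquad \|\ddot\Phi_b\|\le v^2,\tag{7}$$

whatever the couplings. The same holds for $\Phi_a$, with $u$ in place of $v$.

Let $\bar\Lambda_a$ be the part of $\Lambda_a$ that connects equal levels of $E$. For distinct levels it is the diagonal of $\Lambda_a$. Define $\bar\Lambda_b$ likewise. The connection matrices

$$C^a_\pm=\lim_{t\to\pm\infty}|t|^{-i\bar\Lambda_a}e^{iEt}\,\Phi_a(t)\,|t|^{i\Lambda_a},\qquad C^b_\pm=\lim_{t\to\pm\infty}|t|^{i\bar\Lambda_b}e^{iFt}\,\Phi_b(t)\,|t|^{-i\Lambda_b}\tag{8}$$

exist and are unitary. Indeed, $\Phi_a|t|^{i\Lambda_a}$ evolves with the Hamiltonian $E-\Lambda_a/t$. A substitution of the form $1+T/t$, with constant $T$, replaces $\Lambda_a$ by $\bar\Lambda_a$ up to an integrable $O(t^{-2})$ term. The same argument applies to $\Phi_b$.

Finally, Eq. (2) is invariant under the mirror map

$$(a,b)\to e^{-it^2/2}(b^*,a^*),\qquad (E,F,G)\to(-F,-E,-G^T),\tag{9}$$

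which takes $(\Phi_a,\Phi_b)$ to $(\Phi_b^*,\Phi_a^*)$. Every statement below thus has a counterpart with the two sets exchanged.

## III. Transition amplitudes

Let $S$ be the exact transition matrix from $-t'$ to $t''$. Let $S^{E0}$, $S^{0F}$ and $S^{00}$ be the corresponding matrices for $F=0$, for $E=0$, and for $E=F=0$. The last one consists of Zener's finite-time two-state solutions and is written out in Refs. [6,9]. The two approximations for the truncated grid are

$$S^{\rm I}=[\Phi_a(t'')\oplus\Phi_b(t'')]\;S^{00}\;[\Phi_a(-t')\oplus\Phi_b(-t')]^\dagger ,\tag{10}$$

$$S^{\rm II}=[1\oplus\Phi_b(t'')]\;S^{E0}\;[1\oplus\Phi_b(-t')]^\dagger .\tag{11}$$

Equation (10) is meant for two narrow sets, while Eq. (11) allows the horizontal set to be wide. To evaluate $S^{E0}$, and to treat the infinite interval, we need an exact representation of the solutions.

The Fresnel transformation

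$$(\mathcal Ff)(t)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int e^{-i(t-x)^2/2}f(x)\,dx\tag{12}$$

is defined on tempered distributions. It commutes with differentiation and obeys $\mathcal F x=(t-i\partial_t)\mathcal F$. Therefore $(a,b)=(\mathcal F\alpha,\mathcal F\gamma)$ solves Eq. (2) whenever

$$i\alpha'=E\alpha+G\gamma,\qquad (x+F)\gamma+G^\dagger\alpha=0 .\tag{13}$$

Away from the points $x=-F_k$, all of which lie in $[-v,v]$, this means

$$i\alpha'=[E-\Theta(x)]\,\alpha,\qquad \Theta(x)=G(x+F)^{-1}G^\dagger .\tag{14}$$

As in Eq. (8), $\alpha=e^{-iEx}|x|^{i\bar\Lambda_a}A^\pm+o(1)$ for $x\to\pm\infty$, with constant vectors $A^\pm$.

Let $G_k$ be the columns of $G$, and let $\nu_k=|G_k|^2$. If several $F_k$ coincide, choose the basis of that group so that its columns are orthogonal. A zero column then describes a free state and can be set aside.

Put $s=x+F_k$, and let $\Lambda^{(k)}$ be the sum of $G_{k'}G_{k'}^\dagger$ over the group containing $k$. The Frobenius exponents at $s=0$ are purely imaginary, so there are no resonances [17], and

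$$\alpha=Q(s)\,|s|^{i\Lambda^{(k)}}c^\pm\qquad(\pm s>0),\tag{15}$$

with $Q$ analytic and $Q(0)=1$. Write $c_k^\pm=G_k^\dagger c^\pm/\sqrt{\nu_k}$. We require that the components of $c^+$ and $c^-$ orthogonal to the columns of the group coincide. Near $s=0$ we take

$$\gamma_k=-\sqrt{\nu_k}\left(c_k^+s_+^{i\nu_k-1}-c_k^-s_-^{i\nu_k-1}\right)+\text{a bounded function},\tag{16}$$

where $s_\pm^{z}$ are the standard homogeneous distributions [18]. They satisfy $(s_\pm^{i\nu})'=\pm i\nu s_\pm^{i\nu-1}$ and $s\,s_\pm^{i\nu-1}=\pm s_\pm^{i\nu}$. The singular terms in Eq. (13) therefore cancel, leaving locally bounded functions that agree for $s\ne0$. Thus Eq. (13) holds across $s=0$ for arbitrary $c_k^\pm$.

To find the behavior at $t\to\pm\infty$, split $(\alpha,\gamma)$ by smooth cutoffs into three kinds of pieces.

1. Bounded pieces of compact support contribute $o(1)$, by the Riemann-Lebesgue lemma.

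2. The tails are smooth and have bounded derivatives. For such a function $f$, two integrations by parts give
$$|\mathcal Ff(t)|\le{\rm const}\int\frac{\max_{r\le2}|f^{(r)}(t-y)|}{1+y^2}\,dy .$$
At fixed $y$, both $\gamma(t-y)$ and $\alpha(t-y)-e^{iEy}\alpha(t)$ tend to zero together with their $y$-derivatives. By dominated convergence, the tails contribute $e^{iE^2/2}\alpha(t)+o(1)$ to $a$ and $o(1)$ to $b$.

3. The singular terms of Eq. (16) are evaluated with
$$\int e^{iws}s_\pm^{i\nu-1}ds=\Gamma(i\nu)\,|w|^{-i\nu}e^{\mp(\pi\nu/2)\,{\rm sgn}\,w},\qquad w=t+F_k .$$
Replacing the product of the cutoff and $e^{-is^2/2}$ by unity costs $O(1/w)$, because the difference of the two functions being transformed has an integrable derivative.

Altogether,

$$a=e^{-iEt+iE^2/2}|t|^{i\bar\Lambda_a}A^\pm+o(1),\qquad b=e^{-i(t+F)^2/2}|t|^{-i\bar\Lambda_b}B^\pm+o(1),\tag{17}$$

where

$$B_k^\pm=\frac{e^{i\theta_k}\left(c_k^+e^{\mp\pi\nu_k/2}-c_k^-e^{\pm\pi\nu_k/2}\right)}{\sqrt{2\sinh\pi\nu_k}},\qquad \theta_k=\frac{3\pi}4+\arg\Gamma(1+i\nu_k).\tag{18}$$

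Equation (18) is equivalent to

$$\begin{pmatrix}c_k^+\\B_k^+\end{pmatrix}=J(\nu_k)\begin{pmatrix}c_k^-\\B_k^-\end{pmatrix},\qquad J(\nu)=\begin{pmatrix}e^{-\pi\nu}&\sigma e^{-i\theta}\\-\sigma e^{i\theta}&e^{-\pi\nu}\end{pmatrix},\qquad \sigma=\sqrt{1-e^{-2\pi\nu}} .\tag{19}$$

The data $(A^-,B^-)$ can be prescribed freely, so this construction yields all solutions of Eq. (2).

The infinite-time matrix $S_\infty$, which maps $(A^-,B^-)$ to $(A^+,B^+)$, is thus produced by a unitary "reduced evolution" in $x$. Between the singular points, $\alpha$ obeys Eq. (14) and $B$ is constant. At each singular point the LZ matrix (19) acts.

For $F=0$ there is only one singular point, and $\alpha=\Phi_a(x)|x|^{i\Lambda_a}c^\pm$. Equation (12) then gives a fundamental set of solutions, and hence $S^{E0}$, by single quadratures. Equations (8), (9) and (19) also give the exact results

$$S_\infty^{E0}=(C_+^a\oplus1)\,S_{\rm LZ}\,(C_-^a\oplus1)^\dagger,\qquad S_\infty^{0F}=(1\oplus C_+^b)\,S_{\rm LZ}\,(1\oplus C_-^b)^\dagger .\tag{20}$$

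Here $S_{\rm LZ}$ acts as $J(\lambda_l)$ on each pair $(\xi_l,\eta_l)$ with $l\le n$, and as unity on the dark states. The approximation for the general infinite grid is

$$S^{\rm III}=(C_+^a\oplus C_+^b)\,S_{\rm LZ}\,(C_-^a\oplus C_-^b)^\dagger .\tag{21}$$

## IV. Applicability criteria

We repeatedly use the fact that two unitary evolutions whose Hamiltonians differ by $\delta H$ separate by at most $\int\|\delta H\|$. We assume $v>0$; for $v=0$, Eqs. (11) and (21) are exact.

### A. Truncated grid

Let $H$ be the Hamiltonian of Eq. (2), and let $H_0$ be its value at $F=0$. Let $U(t)$ and $U_0(t)$ be their propagators from time zero, and put $R=1\oplus\Phi_b$. We estimate $U^\dagger RU_0-1$ for $t\ge0$. Negative times are treated identically, with $|t|$ in the bounds.

Choose $d_0\ge u+\tau$, set $t_0=u+d_0$ and $\mu=2vd_0$, and suppose that $\mu\le1/3$. For $t\le t_0$, Eq. (7) and $\|H-H_0\|=v$ give

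$$\|U^\dagger RU_0-1\|\le2vt_0 .$$

For $t\ge t_0$ we use the identity

$$i\frac{d}{dt}\left(U^\dagger MU_0\right)=U^\dagger DU_0,\qquad D=i\dot M-HM+MH_0,\qquad M=\begin{pmatrix}1&X\\Y&\Phi_b\end{pmatrix},\tag{22}$$

and choose $X$ and $Y$ so that $D$ is integrable. Put $Z=\Phi_b-1$, $K=(t-E)^{-1}$ and $L=i\partial_t-F$. By Eq. (5),

$$\begin{aligned}D_{aa}&=XG^\dagger-GY,& D_{ab}&=i\dot X+(t-E)X-GZ,\\ D_{bb}&=[\Lambda_b,Z]/t-G^\dagger X+YG,\quad& D_{ba}&=LY-Y(t-E)+ZG^\dagger .\end{aligned}$$

Take $X=KGZ+X_1$ and $Y=ZG^\dagger K+Y_1$, where

$$X_1=-iK^2G\dot Z+iK^3GZ,\qquad Y_1=(LZ)G^\dagger K^2-iZG^\dagger K^3 .\tag{23}$$

Since $\dot K=-K^2$, substitution gives

$$\begin{aligned}D_{aa}&=[K-1/t,\;GZG^\dagger]+X_1G^\dagger-GY_1,\\ D_{bb}&=[Z,\;G^\dagger(K-1/t)G]-G^\dagger X_1+Y_1G,\\ D_{ab}&=K^2G\ddot Z-3K^3G\dot Z+3K^4GZ,\\ D_{ba}&=(L^2Z)G^\dagger K^2-3i(LZ)G^\dagger K^3-3ZG^\dagger K^4 .\end{aligned}\tag{24}$$

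All terms of order $1/t$ have cancelled, which is the purpose of the definition (5).

Let $d=t-u$, so that $t\le2d$. Then $\|K\|\le1/d$ and $\|K-1/t\|\le u/(td)$. Equation (7) gives

$$\|Z\|\le\min(2,vt),\qquad \|LZ\|\le3v,\qquad \|L^2Z\|\le5v^2 .$$

It follows that

$$\|X_1\|\le\frac{3gv}{d^2},\qquad \|Y_1\|\le\frac{5gv}{d^2},\qquad \|M-R\|\le2gv+\frac{5gv}{d_0^2}.$$

Adding the norms of the block-diagonal and off-diagonal parts of $D$ gives

$$\|D\|\le\frac{2\lambda u}{d}\min\!\left(v,\frac2d\right)+\frac{8\lambda v+5gv^2}{d^2}+\frac{15gv}{d^3}.\tag{25}$$

The first term integrates over $d\ge d_0$ to $2\lambda uv\,[1+\ln(4/\mu)]$. Now integrate Eq. (22) from $t_0$ and replace $M$ by $R$ at both ends. For every $t$ this yields

$$\|U^\dagger RU_0-1\|\le2vt_0+4gv+\frac{8\lambda v}{d_0}+\frac{5gv^2}{d_0}+\frac{35gv}{2d_0^2}+\frac{\lambda\varepsilon}{2}\ln\frac{11}{\mu}.$$

Since $t_0\le2d_0-\tau$, the first two terms total at most $2\mu-2v$. Since $d_0\ge2g+1$, we have $d_0^2\ge8g$ and $v\le1/6$. The next three terms are therefore at most $4gv$, $v/2$ and $3v$. These five terms sum to at most $2\mu+2v\tau\le3\mu$.

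Because $S=U(t'')U(-t')^\dagger$, we conclude that

$$\|S-S^{\rm II}\|\le6\mu+\lambda\varepsilon\ln\frac{11}{\mu}\qquad\text{whenever}\quad \tau\Delta V_2+\frac\varepsilon2\le\mu\le\frac13 .\tag{26}$$

Two simpler bounds follow. In deriving them we may assume that their right-hand sides are below 2, since two unitary matrices never differ by more.

By Eq. (9), the sets can be labeled so that $\Delta V_2\le\Delta V_1$. Let $w=\tau\sqrt\varepsilon<1/4$. Then $\tau\Delta V_2\le w$, $\varepsilon\le w/4$ and $\lambda\varepsilon\le w^2/4$. The choice $\mu=9w/8$ in Eq. (26) gives

$$\boxed{\;\|S-S^{\rm II}\|\le8\,\tau\sqrt{\Delta V_1\Delta V_2}\;}\qquad(\Delta V_2\le\Delta V_1).\tag{27}$$

Next, for either ordering of the bandwidths, let $\tau(\Delta V_1+\Delta V_2)<2/7$ and take $\mu=\tau\Delta V_2+\varepsilon/2<1/3$. Then $3\varepsilon\le\Delta V_1$, and

$$\lambda\varepsilon\ln\frac{11}\mu\le g\Delta V_1\,\frac\mu2\ln\frac{11}\mu\le g\Delta V_1 .$$

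Hence $\|S-S^{\rm II}\|\le6\tau\Delta V_2+\tau\Delta V_1$. The mirror image of Eq. (26), applied to the grid with $F=0$, gives $\|S^{\rm II}-S^{\rm I}\|\le6\tau\Delta V_1$. Therefore

$$\boxed{\;\|S-S^{\rm I}\|\le7\,\tau\,(\Delta V_1+\Delta V_2).\;}\tag{28}$$

Equations (27) and (28) hold for all $t'$, $t''$, $n_1$, $n_2$ and $G$. In particular, condition (1) is replaced by $(1+\lambda)\varepsilon\ll1$ when Eq. (11) is used.

The proof uses only $\|E\|\le u$ and $\|F\|\le v$. It thus applies also to the zero-order Hamiltonian of Ref. [6], in which $E\oplus F$ is replaced by its diagonal part $V_0$ in the decoupled basis. Consequently, the amplitudes of Ref. [6], dressed with $(\Phi_a\oplus\Phi_b)e^{iV_0t}$, obey Eq. (28) with 14 in place of 7. This variant is exact when $E\oplus F=V_0$.

### B. Infinite interval

For $\pm x>v$, let $\Xi_\pm$ solve $i\Xi'=-\Theta\,\Xi$, with $\Xi_\pm|x|^{-i\Lambda_a}\to1$ at $\pm\infty$. Let $P(x)$ be a fundamental matrix of the reduced evolution. Let $P_0(x)$ be the one for $E=0$ that equals $\Xi_-\oplus1$ at $x<-v$. It then equals $(\Xi_+\oplus1)S_\infty^{0F}$ at $x>v$.

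The singular factor in Eq. (15) and the matrices (19) do not depend on $E$. Hence $P_0^\dagger P$ is continuous across the singular points. It evolves with the Hamiltonian $P_0^\dagger(E\oplus0)P_0$, whose norm is $u$. Its propagator $W_c$ from $-v$ to $v$ therefore differs from unity by at most $2uv$.

Define unitary matrices $\Omega_\pm$ by $A^\pm=\Omega_\pm\lim_{x\to\pm v}\Xi_\pm^\dagger\alpha$, the limits being taken from outside $[-v,v]$. Then, exactly,

$$S_\infty=(\Omega_+\oplus1)\,S_\infty^{0F}\,W_c\,(\Omega_-\oplus1)^\dagger,\qquad \|W_c-1\|\le\varepsilon/2 .\tag{29}$$

Let $\kappa_1\ge\kappa_2\ge\dots$ be the singular values of the block of $S_\infty$ that connects the two sets, and order the $\lambda_l$ in the same way. Equations (20) and (29), together with Weyl's inequality, give

$$\left|\kappa_l-\sqrt{1-e^{-2\pi\lambda_l}}\right|\le\varepsilon/2\tag{30}$$

for every coupling matrix, however strong.

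It remains to compare $\Omega_\pm$ with $C^a_\pm$. For $y=x-v>0$ we have $\|\Theta-\Lambda_a/x\|\le\lambda v/y^2$. The unitary matrix $N=\Xi_+x^{-i\Lambda_a}$ therefore obeys $\|N-1\|\le\lambda v/y$. The trial solution $N\Phi_a(x)x^{i\Lambda_a}$ evolves with the Hamiltonian $NEN^\dagger-\Theta$. We follow it up to $y=1/u$, and then drop the factor $N$. The errors are as follows.

1. The mismatch at $x=v$ is at most $\|\Phi_a(v)-1\|\le uv$.
2. The evolution up to $y=1/u$ contributes at most $2u\int_0^{1/u}\min(1,\lambda v/y)\,dy\le2\lambda uv\,[1+\ln_+(1/\lambda uv)]$, where $\ln_+=\max(\ln,0)$.
3. Dropping $N$ costs at most $\lambda uv$. Replacing $\Theta$ by $\Lambda_a/x$ for $y>1/u$ costs at most the same.

The sum of these errors bounds $\|\Omega_+-C_+^a\|$. The left half-line gives the same bound for $\|\Omega_--C_-^a\|$. With Eq. (29),

$$\boxed{\;\|S_\infty-S^{\rm III}\|\le\varepsilon+\lambda\varepsilon\left(2+\ln_+\frac4{\lambda\varepsilon}\right).\;}\tag{31}$$

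For a separable coupling $G=g\,\xi\eta^\dagger$, with unit vectors $\xi$ and $\eta$, the dependence on $\lambda$ can be removed altogether. For $x>v$ introduce the weighted geometric mean

$$m(x)=\prod_k(x+F_k)^{|\eta_k|^2}.$$

Then $\Theta=\Lambda_a\,m'/m$ and $\Xi_+=m^{i\Lambda_a}$. We have $m(v)=0$, and $m-x\to\bar F\equiv\sum_k|\eta_k|^2F_k$ as $x\to\infty$. The derivative $m'$ is the ratio of the geometric mean to the harmonic mean, so $m'\ge1$.

The trial solution $\Phi_a(m)\,m^{i\Lambda_a}$ has no mismatch at $x=v$, and it evolves with the Hamiltonian $m'E-\Theta$. Therefore

$$\|\Omega_+-e^{-iE\bar F}C_+^a\|\le u\int_v^\infty(m'-1)\,dx=u(v+\bar F).$$

The left half-line gives $u(v-\bar F)$ in the same way, and the two errors add up to $\varepsilon/2$. The diagonal factor $e^{-iE\bar F}$ does not change the modulus of any amplitude, and it differs from unity by at most $\varepsilon/4$. Thus, for separable couplings of any strength and for all states $i,f$,

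$$\boxed{\;\Big|\,|(S_\infty)_{fi}|-|S^{\rm III}_{fi}|\,\Big|\le\varepsilon,\qquad \|S_\infty-S^{\rm III}\|\le\tfrac32\,\varepsilon .\;}\tag{32}$$

## V. Results and discussion

### A. Separable couplings

Let the levels within each set be distinct. Label the horizontal states by $j$ and the slanted ones by $k$, and put

$$p_j=e^{-2\pi\lambda|\xi_j|^2},\qquad q_k=e^{-2\pi\lambda|\eta_k|^2},$$

where $\xi_j$ and $\eta_k$ are the components of $\xi$ and $\eta$.

If one set has a single state, Eq. (20) is exact. The DO theorem [4] states that each probability is then the product of the two-state LZ probabilities along the unique path directed forward in time, and is zero if there is no such path. This determines the moduli of all entries in the two diagonal blocks of $S^{\rm III}$:

$$\begin{aligned}P^{\rm III}_{j\to j}&=p_j,& P^{\rm III}_{j\to j'}&=(1-p_j)(1-p_{j'})\prod_{j<i<j'}p_i&&(j'>j),\\ P^{\rm III}_{k\to k}&=q_k,& P^{\rm III}_{k\to k'}&=(1-q_k)(1-q_{k'})\prod_{k'<i<k}q_i&&(k'<k).\end{aligned}\tag{33}$$

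The other probabilities within the sets vanish.

The DO theorem also determines $|(C_\pm^a\xi)_j|$ and $|(C^b_\pm\eta)_k|$. For example,

$$(1-e^{-2\pi\lambda})\,|(C^a_-\xi)_j|^2=(1-p_j)\prod_{i>j}p_i .$$

The off-diagonal blocks of Eq. (21) are proportional to outer products of these vectors. Hence

$$\begin{aligned}P^{\rm III}_{j\to k}&=\frac{(1-p_j)(1-q_k)}{1-e^{-2\pi\lambda}}\prod_{i>j}p_i\prod_{i>k}q_i,\\ P^{\rm III}_{k\to j}&=\frac{(1-p_j)(1-q_k)}{1-e^{-2\pi\lambda}}\prod_{i<j}p_i\prod_{i<k}q_i .\end{aligned}\tag{34}$$

By Eq. (32), every exact probability obeys $|\sqrt P-\sqrt{P^{\rm III}}|\le\varepsilon$. This holds for any numbers of levels, any spacings and any coupling strength.

### B. Counterintuitive transitions and oscillations

For $t'=t''=T\to\infty$, the horizontal block of $S^{00}$ tends to $e^{-\pi\Lambda_a}$. Up to this vanishing correction, which does not depend on the bandwidths, and up to the error (28), the horizontal block of $S$ is

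$$\Phi_a(T)\,e^{-\pi\Lambda_a}\,\Phi_a(-T)^\dagger .\tag{35}$$

For $\Delta V_1T\ll1$ this equals $e^{-\pi\Lambda_a}$, which contains the counterintuitive amplitudes found in Ref. [6]. For distinct levels and $T\to\infty$ it tends, apart from diagonal phases, to the corresponding block of $S_\infty^{E0}$. That block is triangular by the no-go rule [5]. Equation (35) thus describes the whole passage between the two regimes.

For a set of two potentials, the dressing matrix reduces to Kummer functions. Let $j'$ and $l'$ denote the other value of the index, let $\xi_{lj}$ be the components of $\xi_l$, and put

$$\delta_l=\lambda_l-\lambda_{l'},\qquad h=i\delta_l|\xi_{lj'}|^2,\qquad z=i(E_j-E_{j'})t .$$

Then

$$(\Phi_a\xi_l)_j=\xi_{lj}\,e^{-iE_jt}\;{}_1F_1(h;\,1+i\delta_l;\,z).\tag{36}$$

To verify this, call the last factor $w_j$. Equation (5) becomes $t\dot w_j=h\,(e^zw_{j'}-w_j)$. Kummer's transformation gives $e^zw_{j'}={}_1F_1(h+1;1+i\delta_l;z)$, so the equation is the contiguous relation 13.4.10 of Ref. [19].

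The large-$z$ asymptotics of Eq. (36) give, with the principal branch of the power,

$$(C^a_\pm\xi_l)_j=\xi_{lj}\,\frac{\Gamma(1+i\delta_l)}{\Gamma(1+i\delta_l|\xi_{lj}|^2)}\,\big[\mp i(E_j-E_{j'})\big]^{-h}.\tag{37}$$

The formulas for the slanted set follow by the substitution $(\xi,E,\delta_l)\to(\eta,F,-\delta_l)$. For the $2\times2$ grid with an arbitrary complex coupling matrix, Eqs. (10) and (21) are therefore in closed form.

The exponent in Eq. (37) is $-h=i[(\Lambda_a)_{jj}-\lambda_l]$. Apart from a phase common to both channels, channel $l$ thus enters the amplitude of $j\to k$ with the factor $\varepsilon^{i\lambda_l}$. By Eq. (31),

$$P_{j\to k}=P^{(0)}_{jk}+P^{(1)}_{jk}\cos\!\big[(\lambda_1-\lambda_2)\ln\varepsilon+\phi_{jk}\big]+O\!\big(\varepsilon\ln(1/\varepsilon)\big).\tag{38}$$

The coefficients are fixed by Eqs. (19) and (37) and depend only on $G$. For generic couplings these probabilities have no limit as the gaps close. The oscillations in $\ln\varepsilon$ replace the divergent phases of the degenerate model [9], and they resemble the small-argument asymptotics of Painlevé functions [15].

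### C. Saturation

Reference [6] predicts incomplete population transfer when $n<n_1=n_2$. The reduced evolution yields a version of this effect that needs no smallness assumption.

Let $\mathcal N=\sum_{j,k}P_{j\to k}$ be the total transfer out of the horizontal set on the infinite interval. Let $\alpha(x)$ be the $n_1\times n_1$ solution with $A^-=1$ and $B^-=0$, and put $\rho=\alpha\alpha^\dagger$. Then $0\le\rho\le1$ everywhere, $\rho=1$ for $x<-v$, and ${\rm tr}\,\rho=n_1-\mathcal N$ for $x>v$.

Let $\Pi$ project on the $n_1-n$ dark horizontal states. Then $\Theta\Pi=0$, and $\Pi\alpha$ is continuous at the singular points. Therefore

$$\frac{d}{dx}\,{\rm tr}\,(\Pi\rho)={\rm tr}\big(i[E,\Pi]\,\rho\big).$$

The nonzero eigenvalues of $i[E,\Pi]$ are plus and minus the singular values of $(1-\Pi)E\Pi$. There are at most $n$ such singular values, and none exceeds $u$. The derivative is thus at least $-nu$. Integration over $[-v,v]$ gives $n_1-\mathcal N\ge n_1-n-2nuv$, that is,

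$$\boxed{\;\mathcal N\le n\left(1+\frac{\Delta V_1\Delta V_2}{2\beta}\right).\;}\tag{39}$$

If $n_1>n(1+\varepsilon/2)$, no increase of the coupling strength can empty the horizontal set.

### D. Sharpness and limitations

The first power of $\varepsilon$ in Eq. (30) and in the norm bound (32) cannot be improved. Take the $2\times2$ grid with four equal couplings, for which $\nu_k=\lambda/2$. The first singular point draws only on the bright state $\xi$. Between the two singular points, $E$ converts the dark state into the bright one. To first order in Eq. (29), the amplitude of this conversion has modulus $u\,|\int_{-v}^v(v^2-x^2)^{-i\lambda/2}dx|$. The transfer block is triangular in this basis, and its determinant gives

$$\kappa_1\kappa_2=\frac{\sqrt\pi}{4}\,(1-e^{-\pi\lambda})\left|\frac{\Gamma(1-i\lambda/2)}{\Gamma(3/2-i\lambda/2)}\right|\varepsilon+O(\varepsilon^2).\tag{40}$$

Any approximation with a single transfer channel errs in norm by at least $\kappa_2\ge\kappa_1\kappa_2$. At large $\lambda$ the leading term of Eq. (40) gives $\kappa_2^2\approx2\pi u^2v^2/\lambda$. This agrees with the effective coupling $uv/g$ between dark states found in Ref. [12].

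For higher rank, some dependence on $\lambda$ in Eq. (31) is unavoidable. Let $G$ be $g$ times the $2\times2$ unitary Hadamard matrix. Equation (21) then makes all four probabilities $P_{j\to k}$ equal. The traceless part of Eq. (14), however, has the form $\pm u\sigma_z\pm\lambda v\sigma_x/(x^2-v^2)$, with Pauli matrices $\sigma_{x,z}$. As $\lambda\to\infty$, this evolution becomes adiabatic for $|x|>v$ and turns each horizontal state into a single normalized column of $G$. By Eq. (29), the moduli of these four amplitudes then lie within $\varepsilon/2+o(1)$ of 0 or 1.

The finite-time bounds (27) and (28) grow with the coupling, and they do not reproduce the strong-coupling relaxation of Eq. (1) proposed in Ref. [6]. That first-order estimate is not a sufficient condition in general. For equal couplings and $\beta\to0$ it requires only $\Delta V_{1,2}\ll g$. Yet the two dark states, which the approximation leaves uncoupled, exchange their populations in a time close to $\pi g/(2uv)$. A finite-time bound that is uniform in the coupling strength, for well-separated singular values, is not obtained here.

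## VI. Conclusions

Equations (10) and (11) give the transition amplitudes of a linear grid for arbitrary truncation times, with the errors bounded by Eqs. (28) and (27), respectively. On the infinite interval the amplitudes are given by Eq. (21), with the error (31). For separable couplings they reduce to the elementary expressions (33) and (34), accurate to within the enclosed area $\varepsilon$ at any coupling strength. The same area limits the population transfer in every grid, according to Eq. (39). None of the error bounds depends on the numbers of states or on the spacings within a set, so they apply equally to multiplets and to dense bands.
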